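\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Jc}{\mathcal J}
\newcommand{\bj}{\mathbf j}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{How many erasures can gauge singlets correct?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gauge singlets of large $N$ fermionic models form approximate quantum codes.
The available bounds, due to Milekhin, allow $N^{1/10}$ erasures in $SU(N)$
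matrix models and $N^{1/6}$ erasures in the $O(N)^3$ tensor model. We find the
exact order in the matrix case. Any $S$ fermions with distinct adjoint indices
can be erased with recovery error $O(S^2/N^2)$, and there is a matching lower
bound, so the threshold is $S\sim N$. In the tensor model we prove the error
bound $O(S^2/N^3)$ for all sets of at most $N^{1-\gamma}$ fermions and for all
cubes of at most $N^{3/2-\gamma}$ fermions, where $\gamma>0$ is arbitrary.
The upper bounds hold on the whole singlet sector and use no Hamiltonian.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}
In holography, bulk information survives the loss of part of the boundary
\cite{ADH}, and gauge invariance has been proposed as a source of this
redundancy \cite{MPR}. Milekhin \cite{Mil} turned this proposal into a
quantitative statement about quantum mechanics. He took the full singlet sector
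as the code, and erased $S$ Majorana fermions at known positions. For $SU(N)$
matrix models, such as BFSS \cite{BFSS}, he obtained a recovery error
$O(S/N^{2/5})$ for $S\le N^{1/10}$, provided no adjoint index is erased twice.
For the $O(N)^3$ tensor model \cite{CT,KT} he obtained $O(S^5/N^2)$ for
$S\le N^{1/6}/2$. He remarked that these powers are probably not optimal, and
expected protection to persist for $S$ parametrically below $N$. The obstacle
is the rapid growth of the number of singlet operators with their length.

Later work went in other directions. Cao, Cheng and Swingle \cite{CCS}
estimated the lifetime of low-energy matrix codes in a thermal bath. Bentsen,
Nguyen and Swingle \cite{BNS} studied the distance of codes formed by low-energy
SYK states. Raugas \cite{Rau} examined erasures in singlet codes of quiver
theories. To our knowledge, the bounds of \cite{Mil} remain the best ones for the
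full fermionic singlet sectors.

\textit{We ask how much protection gauge invariance actually gives.} For
matrix models we answer this up to constants. For the tensor model we show that
the number of correctable erasures can be much larger than $N$.

\subsection{An illustration}
The following heuristic explains the matrix answer. It is made rigorous in
Appendix \ref{app:lower}. Consider the gauge rotation that mixes colors $1$
and $2$. Its generator is essentially a sum of order $N$ commuting signs
\[
B_j=i\psi_{(1j)}\psi_{(2j)},\qquad j=3,\dots,N .
\]
The generator vanishes on singlets. If the contributions of the individual
$j$ fluctuate, they must therefore be anticorrelated, $\la B_jB_l\ra\sim-1/N$,
as in sampling without replacement \cite{DF}. The size of this correlation
depends on the singlet.

An environment holding $S$ of these fermions can measure $\sum_{j\ne l}B_jB_l$.
The signal is of order $S^2/N$ and the noise is of order $S$. It can thus tell
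two singlets apart with signal-to-noise ratio $S/N$, which forces an error of
order $S^2/N^2$. \textit{Our upper bound says that no measurement, of any
complexity, does parametrically better.}

The product $B_jB_l$ is a four-cycle in color space. Short cycles play a
similar role in the classical problem of distinguishing partially observed
Wishart matrices from Gaussian ones \cite{BBH}. In the tensor model the
four-cycle is replaced by a tetrahedron. Its expectation value is at most of
order $N^{-3/2}$ \cite{KMPT}, which suggests the error $S^2/N^3$.

\subsection{Outline of the paper}
The results compare with those of \cite{Mil} as follows, up to constants.
\begin{center}
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{Ref.~\cite{Mil}} & \multicolumn{2}{c}{This paper}\\
erased set & size $S$ & error & size $S$ & error\\ \hline
matrix, distinct adjoint indices & $N^{1/10}$ & $S/N^{2/5}$ & $N$ & $S^2/N^2$\\
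tensor, arbitrary & $N^{1/6}$ & $S^5/N^2$ & $N^{1-\gamma}$ & $S^2/N^3$\\
tensor, cube & $N^{1/6}$ & $S^5/N^2$ & $N^{3/2-\gamma}$ & $S^2/N^3$
\end{tabular}
\end{center}
We prove that the first line is optimal. The error in the other two lines, and
the exponent $3/2$, are optimal if the singlet ground state energy has the order
given by the melonic solution \cite{KMPT}. We do not prove that input, and no
theorem below depends on it. Our constants are large. They depend on $\gamma$
in the tensor case and, unlike the constant in \cite{Mil}, on the number of
flavors in the matrix case.

Long operators are handled differently in the two models. For matrices we sum
over all of them, using a loop equation that remains under control up to
lengths of order $N$. For tensors we use the Gauss law to show that only
operators of bounded length matter.

Section \ref{sec:form} contains three general criteria for erasure correction.
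Sections \ref{sec:mm} and \ref{sec:tm} state the results for matrices and
tensors. The criteria are proved in Appendix \ref{app:fid}, the matrix results
in Appendix \ref{app:mm}, and the tensor results in Appendices \ref{app:tm}
and \ref{app:red}.

\section{Error operators formalism}\label{sec:form}
\subsection{Erasure as a quantum operation}
Let $\Cc\subset\Hc$ be the singlet subspace and $P$ the projector onto it.
Majorana operators obey $\{\psi_w,\psi_{w'}\}=2\delta_{ww'}$. Let $W$ be an
ordered set of $S$ erased fermions and $\Ac$ the algebra they generate. For
$A\subset W$, the \emph{string} $\psi_A$ is the ordered product of the $\psi_w$
with $w\in A$. As in \cite{Mil}, erasure is the channel
\begin{equation}
\Ec_W(\rho)=2^{-S}\sum_{A\subset W}\psi_A\,\rho\,\psi_A^\dagger .
\end{equation}
For even $S$, $\Ac$ is the full matrix algebra of a tensor factor $\Hc_W$ of
$\Hc$, and $\Ec_W$ replaces that factor by the maximally mixed state.

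We define the recovery error by
\begin{equation}
\eps(W)=1-\sup_{\Rc}\ \inf_{\Phi}\
\big\la\Phi,(\Rc\Ec_W\otimes\mathrm{id})(|\Phi\ra\la\Phi|)\,\Phi\big\ra^{1/2}.
\end{equation}
Here $\Rc$ is a channel and $\Phi\in\Cc\otimes R$ is a unit vector, with $R$ an
arbitrary reference system. An upper bound on $\eps(W)$ implies the same bound
on the infidelity without a reference, which is the quantity used in
\cite{Mil}. Since $\Ec_{W'}=\Ec_{W'\setminus W}\Ec_W$ for $W\subset W'$, the
error is nondecreasing in $W$.

\subsection{Criteria for approximate error correction}
The first criterion adds up the squared violations of the Knill--Laflamme
condition.

\begin{lemma}\label{lem:sum}
We have $\eps(W)\le\Delta(W)/2$, where
\[
\Delta(W)=\sup_{s\in\Cc,\ \|s\|=1}\ \sum_{\emptyset\ne A\subset W}\|P\psi_As\|^2 .
\]
\end{lemma}

The second treats one fermion at a time.

\begin{lemma}\label{lem:one}
Let $S$ be even and $\Hc$ finite dimensional. Suppose that for each unit
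$\Phi\in\Cc\otimes R$ there are $\epsilon_w\ge0$ with
$\sum_{w\in W}\epsilon_w^2\le\epsilon$ and
\[
|\la\Phi,[\psi_w,X]\Phi\ra|\le\epsilon_w\|X\Phi\|+\zeta\|X\|
\qquad\text{for all } w\in W,\ X\in\Ac\otimes B(R).
\]
Then $\eps(W)\le\epsilon+2S\zeta$.
\end{lemma}

The third gives lower bounds.

\begin{lemma}\label{lem:test}
Let $S$ be even, let $s_0,s_1$ be orthonormal singlets, and let $T\in\Ac$ be
Hermitian. With $\la\,\cdot\,\ra_i$ the expectation in $s_i$ and $c>0$ an
absolute constant,
\[
\eps(W)\,\big(\la T^2\ra_0+\la T^2\ra_1\big)\ge c\,\big(\la T\ra_0-\la T\ra_1\big)^2 .
\]
This holds even if $\eps(W)$ is defined without a reference system.
\end{lemma}

\section{Matrix models}\label{sec:mm}
\subsection{Setup and error operators}
Let $T_\alpha$ be any orthonormal basis of traceless Hermitian $N\times N$
matrices, $\Tr T_\alpha T_\beta=\delta_{\alpha\beta}$. The fermions are
$\psi^a_\alpha$, with flavors $a=1,\dots,D$, and $SU(N)$ acts on
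$\Psi^a=\sum_\alpha T_\alpha\otimes\psi^a_\alpha$ by conjugation. Other fields,
such as the BFSS scalars, may be present. They are not erased.

Call $W$ \emph{admissible} if no adjoint index $\alpha$ occurs in it twice.
This is the hypothesis of \cite{Mil}, and it cannot be dropped. The empty and
the filled Fock states of $\psi^1+i\psi^2$ are both singlets, and
$i\psi^1_\alpha\psi^2_\alpha$ distinguishes them perfectly.

\subsection{Operator spectrum}
We start from a standard consequence of representation theory.

\begin{lemma}\label{lem:norm}
A $p\times q$ matrix whose entries are creation operators of orthonormal
fermionic modes has operator norm at most $\sqrt{p+q}$. A $p\times q$ matrix of
distinct Majorana operators has norm at most $2\sqrt{p+q}$.
\end{lemma}
\begin{proof}
For $\Theta=[\theta_{ij}]$ we have
$\Theta^\dagger\Theta=p-\sum_{jl}e_{jl}\otimes J_{lj}$. Here $e_{jl}$ are matrix
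units, and $J_{lj}=\sum_i\theta_{il}\theta_{ij}^\dagger$ generate a polynomial
representation of $GL(q)$. On the component with Young diagram $\lambda$, the
eigenvalues of $\sum e_{jl}\otimes J_{lj}$ are among the numbers
$\lambda_r-r+1\ge1-q$, by the Pieri rule and the formula for the quadratic
Casimir. This proves the first claim. For the second, write
$\psi_{ij}=\theta_{ij}+\theta_{ij}^\dagger$ and note that
$[\theta_{ij}^\dagger]$ is the adjoint of the transpose of $\Theta$.
\end{proof}

Removing the trace mode can only decrease norms, so
$\|\Tr\Psi^{a_1}\cdots\Psi^{a_k}\|\le N(8N)^{k/2}$. The 't~Hooft scaling,
discussed in \cite{Mil} for low-energy states, is therefore an upper bound in
every state. The main work is to pass from individual traces to the sum over
all $2^S$ strings. Appendix \ref{app:mm} proves the following.

\begin{theorem}\label{th:delta}
There are $c_D,C_D>0$, depending only on $D$, such that every admissible $W$
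with $S\le c_DN$ has $\Delta(W)\le C_DS^2/N^2$.
\end{theorem}

\subsection{Main result}
\begin{theorem}[Error correction in matrix models]\label{th:mm}
There is $C_D'$ such that, for every $N$ and every admissible set $W$ of $S$
fermions,
\begin{equation}
\eps(W)\le C_D'\,\frac{S^2}{N^2}.
\end{equation}
\end{theorem}
\begin{proof}
For $S\le c_DN$ combine Lemma \ref{lem:sum} and Theorem \ref{th:delta}. For
larger $S$ the bound is trivial if $C_D'\ge c_D^{-2}$.
\end{proof}

A uniformly random set of $S$ fermions fails to be admissible with probability
at most $\binom S2/(N^2-1)$. Hence the average error over \emph{all} sets of
size $S$ is also $O(S^2/N^2)$.

\subsection{Large erasures}
Take the usual basis, consisting of diagonal matrices and of
\[
T^+_{pq}=(e_{pq}+e_{qp})/\sqrt2,\qquad T^-_{pq}=i(e_{pq}-e_{qp})/\sqrt2,\qquad p<q .
\]

\begin{theorem}\label{th:mmlow}
Let $D$ be even and let $\Hc$ be the fermionic Fock space. There is an absolute
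$c>0$ such that, for all large $N$ and all $4\le S\le N^2-1$, some admissible
set of $S$ fermions has
\begin{equation}
\eps(W)\ge c\,\min\{1,S^2/N^2\}.
\end{equation}
\end{theorem}

The proof is in Appendix \ref{app:lower}. It applies unchanged when other
fields are present, provided they have a singlet state of their own. Thus
\textit{all admissible erasures of size $S$ are correctable with vanishing
error if and only if $S=o(N)$.}

\section{Tensor models}\label{sec:tm}
\subsection{Setup of the model}
The fermions are $\psi_w$ with $w=(a,b,c)\in[N]^3$, where $[N]=\{1,\dots,N\}$.
We call the three positions \emph{colors} and the values in them
\emph{labels}. The generators of the first color are
\begin{equation}\label{eq:Q}
Q^1_{aa'}=\frac12\sum_{bc}\psi_{abc}\psi_{a'bc},\qquad a\ne a',
\end{equation}
and similarly for the other two. The code $\Cc$ is their common kernel, that
is, the space of $SO(N)^3$ singlets. We take $N$ even, since otherwise
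$\Cc=0$ \cite{KMPT}. Then $-1\in SO(N)$, so strings of odd length vanish
between singlets.

Call $W$ \emph{$L$-spread} if, in each color, at most $L$ labels occur in $W$
and each of them occurs at most $L$ times. Every set of size $S$ is $S$-spread.
The cube $[m]^3$ is $m^2$-spread.

\subsection{Main result}
\begin{theorem}[Error correction in the tensor model]\label{th:tm}
For every $0<\gamma\le1/2$ there is $C_\gamma$ such that, if $W$ is
$N^{1-\gamma}$-spread and $S\le N^{3/2-\gamma}$, then
\begin{equation}
\eps(W)\le C_\gamma\,\frac{S^2}{N^3}.
\end{equation}
\end{theorem}

The hypotheses hold for every set with $S\le N^{1-\gamma}$. With $\gamma$
replaced by $2\gamma/3$, they hold for every cube with $S\le N^{3/2-\gamma}$.
The proof is in Appendix \ref{app:red}.

\subsection{Operator spectrum}
Write $x_A=\|P\psi_AP\|$ and $\eta=S^2/N^3$. For strings of fixed length $k$,
the operator bounds of \cite{Mil} give $x_A=O(N^{-k/4})$. We need a better
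exponent.

\begin{theorem}\label{th:string}
For every $k$ there is $C_k$ such that $x_A\le C_kN^{-3k/8}$ for every set $A$
of $k$ fermions.
\end{theorem}

\begin{corollary}\label{cor:short}
Fix $K$. For every $W$ with $\eta\le1$ and all $s_A\in\Cc\otimes R$,
\begin{gather}
\sum_{A\subset W,\ 0<|A|\le K}x_A^2\le C_K\,\eta ,\label{eq:short}\\
\bigg|\,\Big\|\sum_{A\subset W,\ |A|\le K}\psi_As_A\Big\|^2-\sum_{|A|\le K}\|s_A\|^2\bigg|
\le C_K\sqrt\eta\sum_{|A|\le K}\|s_A\|^2 .\label{eq:gram}
\end{gather}
\end{corollary}

Both are proved in Appendix \ref{app:tm}. The growth of $C_k$ with $k$ is
irrelevant, because Theorem \ref{th:tm} uses only lengths bounded in terms of
$\gamma$.

\subsection{Large erasures}
Let
\[
H_4=\sum_{a\ne a',\,b\ne b',\,c\ne c'}\psi_{abc}\psi_{ab'c'}\psi_{a'bc'}\psi_{a'b'c},
\qquad E_N=\|PH_4P\| .
\]

\begin{theorem}\label{th:tmlow}
There is an absolute $c>0$ such that every cube $W=[m]^3$ with $m$ even and
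$S\le N^{3/2}$ has $\eps(W)\ge c\,S^2E_N^2/N^{12}$.
\end{theorem}
\begin{proof}
By gauge invariance, all terms of $H_4$ compress to the same Hermitian operator
$\kappa$ on $\Cc$. Hence $\|\kappa\|\ge E_N/N^6$. Exchanging two colors
preserves $\Cc$ and sends $\kappa$ to $-\kappa$ \cite{KMPT}, so both
$\pm\|\kappa\|$ are eigenvalues. Let $T$ be the sum of the
$n=m^3(m-1)^3/4$ distinct terms of $H_4$ supported in $W$. In the two
eigenstates $\la T\ra=\pm n\|\kappa\|$, and $\la T^2\ra\le Cn$ by
\eqref{eq:gram}. Apply Lemma \ref{lem:test}.
\end{proof}

By Theorem \ref{th:string}, $H_4$ differs on singlets from the tetrahedral
Hamiltonian of \cite{KT} by $O(N^4)$. Klebanov, Milekhin, Popov and Tarnopolsky
\cite{KMPT} proved that $E_N=O(N^{9/2})$. They also deduced from the melonic
propagator that this order is attained. Granting that large $N$ result, Theorem
\ref{th:tmlow} reads $\eps(W)\ge cS^2/N^3$ and matches Theorem \ref{th:tm}.

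\section{Conclusion}
The erasure threshold of the fermionic $SU(N)$ singlet code is of order $N$.
Below it, the worst-case error is of order $S^2/N^2$. In the tensor model we
obtained the error $O(S^2/N^3)$, for sets as large as $N^{3/2-\gamma}$. Both
bounds have the form $S^2/n$, where $n$ is the number of fermions.

Two questions about the tensor model remain open. The first is whether
\emph{every} set of $N^{3/2-\gamma}$ fermions is correctable. Corollary
\ref{cor:short} shows that strings of bounded length are no obstruction, but
our reduction to such strings needs the set to be spread. The second is to
describe the recovery explicitly, since our proof obtains it from a duality
theorem. In the matrix case the transpose channel suffices.

\appendix

\section{Proving the bounds on recovery fidelity}\label{app:fid}
\subsection{Proof of Lemma \ref{lem:sum}}
We use the transpose channel \cite{BK}. As in \cite{Mil,ZHLJ}, its fidelity is
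expressed through the square root of a Gram matrix.

Let $\mathsf V(|A\ra\otimes s)=\psi_As$ for $s\in\Cc$. Put
$V=\mathsf V^\dagger\mathsf V$, with blocks $V_{AB}=P\psi_A^\dagger\psi_BP$,
and let $\mathsf V=U\sqrt V$ be the polar decomposition. Recover with the Kraus
operators $\la B|U^\dagger$ and $1-UU^\dagger$. The Kraus operators of
$\Rc\Ec_W$ on $\Cc$ then include all $2^{-S/2}(\sqrt V)_{AA}$.

For $t\ge0$ we have $\sqrt t\ge(3t-t^2)/2$. Moreover $V_{AA}=P$, and
$(V^2)_{AA}\le(1+\Delta)P$ because $\psi_B^\dagger\psi_A=\pm\psi_{A\triangle B}$.
Hence $(\sqrt V)_{AA}\ge(1-\Delta/2)P$ for every $A$. The fidelity is at least
$1-\Delta/2$ for every $\Phi$. \qed

\subsection{Proof of Lemma \ref{lem:one}}
Write $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$. Let $\rho$ be the marginal of
$\Phi$ on $\Hc_W\otimes R$, and let $\tau$ be the maximally mixed state of
$\Hc_W$. We use the B\'eny--Oreshkov duality \cite{BO} in the following form:
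if $F(\rho,\tau\otimes\rho_R)\ge1-t$ for every $\Phi$, then $\eps(W)\le t$.

Put $\rho_w=\psi_w\rho\psi_w$. By \cite{FC}, there is a projective measurement
whose outcome distributions $p,q$ in $\rho,\rho_w$ satisfy
$\sum_i\sqrt{p_iq_i}=F(\rho,\rho_w)$. Let $Y$ be the observable with values
$(p_i-q_i)/(p_i+q_i)$, where $0/0=0$. Let
$t_w=\sum_i(p_i-q_i)^2/(p_i+q_i)$. The hypothesis with $X=\psi_wY$ gives
$t_w\le\epsilon_w\sqrt{t_w}+\zeta$, so $t_w\le\epsilon_w^2+2\zeta$.

H\"older's inequality gives $\Tr\sqrt\rho\sqrt{\rho_w}\ge F(\rho,\rho_w)^2$.
Therefore
\[
\|\sqrt\rho-\psi_w\sqrt\rho\,\psi_w\|_2^2\le4\big(1-F(\rho,\rho_w)\big)
=2\sum_i(\sqrt{p_i}-\sqrt{q_i})^2\le2t_w .
\]
The next step is a Poincar\'e inequality of Efron--Stein type, cf.\ \cite{MO}.
The maps $\mathcal P_w:X\mapsto(X+\psi_wX\psi_w)/2$ are commuting orthogonal
projections for the Hilbert--Schmidt product, so
$1-\prod\mathcal P_w\le\sum(1-\mathcal P_w)$. Their product sends $\sqrt\rho$
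to a positive operator $\xi=1\otimes\xi_R$, and
$\|\sqrt\rho-\xi\|_2^2\le\frac12\sum t_w$.

The Bures distance $d(\rho,\sigma)=\min_U\|\sqrt\rho-\sqrt\sigma U\|_2$ is a
metric on positive operators, and it contracts under channels. The erasure
channel fixes $\xi^2$ and sends $\rho$ to $\tau\otimes\rho_R$. Thus
$d(\rho,\tau\otimes\rho_R)\le2d(\rho,\xi^2)\le2\|\sqrt\rho-\xi\|_2$. For states
$d^2=2(1-F)$, so
$1-F(\rho,\tau\otimes\rho_R)\le\sum t_w\le\epsilon+2S\zeta$. \qed

\subsection{Proof of Lemma \ref{lem:test}}
Suppose $\Rc$ recovers all pure singlets with fidelity at least $1-\eps$.
Dilate $\Rc\Ec_W$ to an isometry $U$ whose environment keeps the discarded
factor $\Hc_W$. For each unit singlet $s$ there is a unit vector $e_s$ with
$Us=s\otimes e_s+O(\sqrt\eps)$. Applying this to $s_0$, $s_1$ and
$(s_0+s_1)/\sqrt2$ gives $\|e_{s_0}-e_{s_1}\|=O(\sqrt\eps)$.

The observable $T$ can be measured in the environment. Its distributions $p,q$
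in $s_0,s_1$ therefore obey $\sum_i(\sqrt{p_i}-\sqrt{q_i})^2=O(\eps)$. The
claim follows from the Cauchy--Schwarz inequality
\[
\Big(\sum_iT_i(p_i-q_i)\Big)^2\le
2\sum_iT_i^2(p_i+q_i)\ \sum_i(\sqrt{p_i}-\sqrt{q_i})^2 ,
\]
where $T_i$ are the eigenvalues of $T$. \qed

\section{Bounding operators in matrix models}\label{app:mm}
\subsection{Single traces}
We avoid anticommutator terms by working with creation operators
$\theta^a_\alpha$, one for each fermion. They generate a Grassmann algebra,
which we equip with the operator norm. The linear map
$\mathsf q:\theta_A\mapsto\psi_A$ commutes with gauge transformations. For $f$
of degree $k$,
\begin{equation}\label{eq:quant}
\|\mathsf q(f)\|\le2^k\|f\| .
\end{equation}
Indeed, realize $\theta$ as $(\psi+i\psi')/2$ with auxiliary Majorana operators
$\psi'$. The normalized partial trace over the $\psi'$ is a contraction, and it
sends $\theta_A$ to $2^{-k}\psi_A$.

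Let $\Theta^a=\sum_\alpha T_\alpha\otimes\theta^a_\alpha$. A \emph{word} of
length $\ell$ is a matrix $X=(2N)^{-\ell/2}\Theta^{a_1}\cdots\Theta^{a_\ell}$.
We claim that
\begin{equation}\label{eq:trace}
\|\Tr X\|\le2Ng_\ell,\qquad
g_\ell=\begin{cases}N^{-1/2},&\ell=1,3,\\ 1,&\text{otherwise.}\end{cases}
\end{equation}
For $\ell=1$ the trace vanishes. For $\ell>1$ we may add a trace mode to each
$\Theta^a$, since compressing to the vacuum of these modes returns the original
operator. The entries are then orthonormal creation operators, and Lemma
\ref{lem:norm} gives $\|\Tr X\|\le N$.

For $\ell=3$, the operator $f=\Tr\Theta^a\Theta^b\Theta^c$ is a sum of $N^3$
cubic monomials. A monomial anticommutes with the adjoint of another one unless
they share a mode, and each shares a mode with at most $9N$ monomials. So
$\|f\|^2\le\|\{f,f^\dagger\}\|\le18N^4$, which proves \eqref{eq:trace}.

\subsection{The loop equation}
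A bar denotes the average over the gauge group. For words $X_1,\dots,X_r$ with
$r\le N$, Schur--Weyl duality \cite{GW} gives a unique expansion
\begin{equation}\label{eq:SW}
\overline{(X_1)_{i_1j_1}\cdots(X_r)_{i_rj_r}}
=\sum_{\sigma\in S_r}\kappa_\sigma(X)\prod_{p=1}^r\delta_{j_p,\,i_{\sigma(p)}}
\end{equation}
with coefficients in the Grassmann algebra.

\begin{lemma}\label{lem:kappa}
Suppose the total length of the words is at most $k\le N/2592$. Then
\[
\|\kappa_\sigma(X)\|\le288^r\prod_{\text{cycles of }\sigma}N^{1-t}g_\ell ,
\]
where $t$ is the number of words in a cycle and $\ell$ is their total length.
\end{lemma}
\begin{proof}
The recursion we use is the one behind the orthogonality relations of
Weingarten calculus, which Collins and Matsumoto \cite{CM} also used to derive
uniform estimates.

Fix $\sigma$, contract $j_r$ with $i_{\sigma(r)}$ in \eqref{eq:SW}, and compare
the coefficients of $\prod_{p<r}\delta_{j_p,i_{\sigma(p)}}$. This gives
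\begin{equation}\label{eq:loop}
N\kappa_\sigma(X)+\sum_{p<r}\kappa_{\sigma\circ(p\,r)}(X)=
\begin{cases}\pm\kappa_{\sigma'}(X'),&\sigma(r)\ne r,\\
\pm(\Tr X_r)\,\kappa_{\sigma'}(X'),&\sigma(r)=r.\end{cases}
\end{equation}
In the first case, $X'$ is obtained by joining $X_r$ and $X_{\sigma(r)}$ into
one word. In the second, it is obtained by deleting $X_r$. In both, $\sigma'$
is the induced permutation of $r-1$ words.

Put $b_t=\frac1{72}(t^{-2}+k^{-1})$. Give a cycle the weight
$N^{1-t}b_tg_\ell$, and let $\omega(\sigma)$ be the product of the weights of
its cycles. Let $M_r$ be the maximum of $\|\kappa_\sigma(X)\|/\omega(\sigma)$
over all $\sigma\in S_r$ and all words of total length at most $k$, with
$M_0=1$. We compare the weight of each term of \eqref{eq:loop} with
$\omega(\sigma)$.

\begin{itemize}
\item If $p$ is in the cycle of $r$, that cycle splits into cycles with $t'$
and $t-t'$ words. Each $1\le t'<t$ occurs once. We have
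$g_{\ell'}g_{\ell''}\le g_{\ell'+\ell''}$, and $b_{t-t'}\le4b_t$ for
$t'\le t/2$. The weight ratios therefore add up to at most
\[
N\sum_{t'=1}^{t-1}\frac{b_{t'}b_{t-t'}}{b_t}\le8N\sum_{t'\le t/2}b_{t'}
\le\frac{N}{9}\Big(\frac{\pi^2}6+\frac12\Big)\le\frac N4 .
\]
\item Otherwise two cycles merge, and the ratio is
\[
\frac1N\,\frac{b_{t+t'}}{b_tb_{t'}}\,\frac{g_{\ell+\ell'}}{g_\ell g_{\ell'}}
\le\frac{1}{N g_\ell g_{\ell'}\max(b_t,b_{t'})} .
\]
If $g_\ell=g_{\ell'}=1$, this is at most $72k/N$. If not, one cycle has at most
three words, and the ratio is at most $72\cdot9=648$. These terms add up to at
most $648k\le N/4$.
\item By \eqref{eq:trace}, the right side of \eqref{eq:loop} is at most
$M_{r-1}\omega(\sigma)$ times $Nb_{t-1}/b_t\le4N$ in the first case, and times
$2N/b_1\le144N$ in the second.
\end{itemize}
Hence $NM_r\le\frac N2M_r+144NM_{r-1}$, and $M_r\le288^r$. Finally, $b_t\le1$.
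\end{proof}

\subsection{Color factors}
List the erased fermions as $(a_l,T_l)$, $l=1,\dots,S$. By admissibility, the
$T_l$ are orthonormal. Let $z_1,\dots,z_S$ be creation operators on an
auxiliary Fock space, and put $Z^a=\sum_{l:\,a_l=a}T_l\otimes z_l$. Then
\begin{equation}\label{eq:nobil}
\Tr Z^a=0,\qquad \Tr Z^aZ^b=\delta_{ab}\sum_{l:\,a_l=a}z_l^2=0 .
\end{equation}

\begin{lemma}\label{lem:color}
Let $\ell\ge3$ and let $h$ be a state with at most $k-\ell$ particles. Then
\[
\|\Tr(Z^{a_1}\cdots Z^{a_\ell})\,h\|\le k\,S^{\max(1,\,\ell/2-1)}\|h\| .
\]
\end{lemma}
\begin{proof}
The quantity $|Y|^2=\sum_{ij}\|Y_{ij}\|^2$ is submultiplicative, and
$|Z^a|^2\le S$. Since $\sum z_lz_l^\dagger$ is the number operator,
\begin{equation}\label{eq:row}
\Big\|\sum_lz_lh_l\Big\|^2\le k\sum_l\|h_l\|^2
\end{equation}
for states $h_l$ with fewer than $k$ particles.

For $\ell\ge4$ put $Y=Z^{a_4}\cdots Z^{a_\ell}$. The trace equals
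$-\sum z_lz_{l'}\Tr(T_lZ^{a_2}T_{l'}Y)$, where $l$ and $l'$ have the first and
the third flavor. Apply \eqref{eq:row} twice, and then Bessel's inequality for
the orthonormal family $T_l\otimes T_{l'}$. The squared norm is at most
\[
k^2\sum_{ijpq}\|Z^{a_2}_{ij}Y_{pq}h\|^2\le k^2S^{\ell-2}\|h\|^2 .
\]
For $\ell=3$, pulling out only the first $z_l$ gives $kS^2\|h\|^2$ in the same way.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{th:delta}}
Let $u=S/N\le1/2592$, let $s$ be a unit singlet, and let $1\le k\le S$. The sum
$\Delta_k=\sum_{|A|=k}\|P\psi_As\|^2$ is the squared norm of
\[
\frac1{k!}\sum_{l_1,\dots,l_k}z_{l_1}\cdots z_{l_k}|0\ra\otimes
P\,\mathsf q\big(\overline{\theta_{l_1}\cdots\theta_{l_k}}\big)s ,
\qquad \theta_l=\Tr(T_l\Theta^{a_l}).
\]
Insert \eqref{eq:SW} with $k$ words of length one. We obtain a sum over
$D^k$ flavor sequences and over $\sigma\in S_k$. Up to a sign, the first tensor
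factor of each term is a product of traces of the $Z^a$, one for each cycle,
acting on $|0\ra$. The second is $(2N)^{k/2}P\mathsf q(\kappa_\sigma)s$.

By \eqref{eq:nobil}, only cycles of length $\ell\ge3$ contribute. Apply
\eqref{eq:quant} and Lemmas \ref{lem:kappa} and \ref{lem:color}. Apart from an
overall factor $(576\sqrt2)^k$, each cycle contributes at most
\[
N^{1-\ell/2}g_\ell\cdot kS^{\max(1,\,\ell/2-1)}=k\,u^{\max(1,\,\ell/2-1)}
\le k\,u^{\max(1,\,\ell/4)} .
\]
The sum over permutations is controlled by
$\frac1{k!}\sum_\sigma k^{\#\text{cycles}}=\binom{2k-1}{k}\le4^k$. Hence
$\Delta_1=\Delta_2=0$, and
\[
\sqrt{\Delta_k}\le(3264\,D)^k\,u^{\max(1,\,k/4)} .
\]
For $u\le(6528\,D)^{-4}$ the sum over $k\ge4$ is bounded by a convergent
geometric series, and $\sum_k\Delta_k\le C_Du^2$. \qed

\subsection{The lower bound}\label{app:lower}
We prove Theorem \ref{th:mmlow}. Put all flavors except $1$ and $2$ in their
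Fock vacuum, which reduces the problem to $D=2$. The Fock space is then the
exterior algebra of $\mathfrak{sl}_N$. Its invariants form an exterior algebra
on generators of degrees $3,5,\dots,2N-1$, by the Hopf--Koszul--Samelson
theorem \cite{Mei}. So there is a singlet with $h^2-1$ particles for each
$1\le h\le N$. Let $s_0$ be the vacuum. Let $s_1$ be such a singlet with $h$
odd and $h=N/\sqrt2+O(1)$. Expectations without a subscript refer to $s_1$.

\paragraph{Occupation numbers.}
Call two off-diagonal basis matrices adjacent if their index pairs share
exactly one index. Conjugation by permutations and diagonal phases takes any
adjacent pair to any other, up to signs. So the probability $p$ that two
adjacent modes have different occupation numbers does not depend on the pair.

Any two off-diagonal modes are adjacent to a common third one, so they differ
with probability at most $2p$. Since $N^2/2+O(N)$ modes are occupied, a
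fraction $1/2-o(1)$ of all pairs differ. Thus $p\ge1/4-o(1)$.

\paragraph{The Gauss law.}
For $j\ge3$ and each of the four types $t=(a,\pm)$, define
\[
B_j^t=i\,\psi^a(T^\pm_{1j})\,\psi^a(T^\pm_{2j}),\qquad Y_j=\sum_tB^t_j ,
\]
where $\psi^a(T_\alpha)=\psi^a_\alpha$. The $B^t_j$ commute and square to one.
The generator of real rotations of colors $1,2$ is proportional to
$Y_0+\sum_{j\ge3}Y_j$. Here $Y_0$ acts on the upper $2\times2$ block, and
$\|Y_0\|\le4$. This generator annihilates $s_1$. By symmetry in $j$,
\begin{equation}\label{eq:sumrule}
(N-2)\la Y_3^2\ra+(N-2)(N-3)\la Y_3Y_4\ra\le16 .
\end{equation}

The product $B_3^{(1,+)}B_3^{(2,+)}$ is $+1$ if the modes $T^+_{13},T^+_{23}$
have different occupation numbers, and $-1$ otherwise. Its expectation is
$2p-1$, and the same holds for the types $(a,-)$. The four mixed products
$B_3^{(a,+)}B_3^{(b,-)}$ are admissible strings, so their expectations are
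$O(1/N)$ by Theorem \ref{th:delta}. Hence
$\la Y_3^2\ra=8p+O(1/N)\ge2-o(1)$.

By \eqref{eq:sumrule}, $\la Y_3Y_4\ra\le-1/N$ for large $N$. There are
therefore types $t,t'$ with $\la B_j^tB_l^{t'}\ra\le-1/(16N)$ for all $j\ne l$.

\paragraph{The test.}
Let $m=\min(\lfloor S/4\rfloor,\lfloor c_0N\rfloor)$, with $c_0$ a small
constant. Choose disjoint $m$-element sets $J,J'\subset\{3,\dots,N\}$ and put
\[
T=\Big(\sum_{j\in J}B^t_j\Big)\Big(\sum_{l\in J'}B^{t'}_l\Big).
\]
The $4m$ fermions in $T$ form an admissible set $W_0$. We have $\la T\ra_0=0$
and $|\la T\ra_1|\ge m^2/(16N)$.

The squared coefficients of $T^2$ in the string basis add up to the normalized
trace of $T^4$, which is at most $9m^4$. By Cauchy--Schwarz and Theorem
\ref{th:delta}, $\la T^2\ra_i\le3m^2\sqrt{1+\Delta(W_0)}\le6m^2$ if $c_0$ is
small. Lemma \ref{lem:test} gives $\eps(W_0)\ge cm^2/N^2$. Finally, extend
$W_0$ to an admissible set of size $S$. \qed

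\section{Bounding singlet operators in the tensor model}\label{app:tm}
\subsection{Graphs}
An $SO(N)$-invariant tensor with fewer than $N$ indices is a linear combination
of products of Kronecker deltas \cite{GW}. For even $k<N$ it follows that
\begin{equation}\label{eq:graphs}
P\psi_{w_1}\cdots\psi_{w_k}P=\sum_G\delta_G(w_1,\dots,w_k)\,\kappa_G .
\end{equation}
Here $G$ runs over triples of perfect matchings of $[k]$, one for each color,
viewed as edge-colored cubic graphs. The factor $\delta_G$ is $1$ if the labels
agree along every edge, and $0$ otherwise. The operator $\kappa_G$ is the value
of the left side for any labeling of the edges of $G$ in which different edges
of the same color have different labels.

If the $w_i$ are distinct, graphs with a triple edge do not contribute. We
exclude them from now on. Let $\mu_k=\max_{|A|=k}x_A$. Then $\mu_0\le1$,
$\mu_2=0$, and $\mu_k\le C_k\max_G\|\kappa_G\|$. We prove Theorem
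\ref{th:string} by induction on $k$. We may assume that $N$ is large in terms
of $k$.

\subsection{Graphs without double edges}
We show that $\|\kappa_G\|\le C_kN^{-3k/8}$. As in \cite{KMPT,Mil}, we use
gauge invariance to trade fixed labels for summed ones. Give each edge its own
block of $n=\lfloor N/k\rfloor$ labels, and average over these blocks. Different
vertices now involve disjoint sets of fermions, so they can be reordered up to
a sign. Thus
\[
\kappa_G=\pm n^{-3k/2}\,P\prod_{G'}O_{G'}\,P ,
\]
where $G'$ runs over the connected components and $O_{G'}$ is the contraction
of $n\times n\times n$ Majorana tensors along $G'$. It suffices to show that a
component with $\ell$ vertices either has $\|O_{G'}\|\le C_\ell n^{9\ell/8}$ or
forces $\kappa_G=0$.

\paragraph{Four vertices.}
The component is the tetrahedron, and we adapt the argument of \cite{KMPT}.
Here $O_{G'}$ is a sum of $n^3$ terms $\psi\,\xi$ with $\xi=\Tr XYZ$, where
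$X,Y,Z$ are $n\times n$ matrices of distinct Majorana operators. Two different
monomials of $\xi$ share at most one fermion, and they anticommute if they share
none. Therefore
\[
\xi^2=\sum_{ij}\big[(XY)_{ij}^2+(YZ)_{ij}^2+(ZX)_{ij}^2\big]+2n^3 .
\]
The entries $(XY)_{ij}$ are anti-Hermitian, so
$\|\sum_{ij}(XY)_{ij}^2\|\le n\|XY\|^2\le64n^3$ by Lemma \ref{lem:norm}.
Since $\xi$ is also anti-Hermitian, $\|\xi\|\le Cn^{3/2}$. Hence
$\|O_{G'}\|\le Cn^{9/2}$.

\paragraph{Six vertices.}
These operators vanish by Fermi statistics, as observed in \cite{BKMT}. The
component is the prism or $K_{3,3}$. In the prism, the coloring of one triangle
determines the rest, and exchanging the two triangles preserves colors. In
$K_{3,3}$, the vertices can be named $u_i,v_j$ with $i,j\in\mathbb Z_3$ so that
the edge $u_iv_j$ has color $i+j$. Then $u_i\leftrightarrow v_i$ preserves
colors. In both cases $G$ has a color-preserving automorphism that is an odd
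permutation of the vertices. So $\kappa_G=-\kappa_G$.

\paragraph{At least eight vertices.}
Every edge lies on a two-colored cycle, so $G'$ has no bridge. Being cubic, it
is then 2-connected. The vertices of a 2-connected graph can be ordered so that
each one, apart from the first and the last, has both an earlier and a later
neighbor \cite{LEC}.

Contract the vertices in this order. This writes $O_{G'}$ as a product of
$\ell$ Majorana matrices, each tensored with the identity on the other open
edges. The first and the last have size $n^3\times1$, and the rest have size
$n^2\times n$, up to transposition. By Lemma \ref{lem:norm},
$\|O_{G'}\|\le C_\ell n^{\ell+1}\le C_\ell n^{9\ell/8}$.

\subsection{Graphs with a double edge}
Here we use the Gauss law. Label the edges of $G$ distinctly. Suppose the
double edge joins $(a,b,c)$ and $(a',b,c)$, where $a\ne a'$, and let $A'$ consist
of the other $k-2$ vertices. By \eqref{eq:Q},
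\[
\sum_{b,c}P\psi_{A'}\psi_{abc}\psi_{a'bc}P=0 .
\]
If neither $b$ nor $c$ occurs in $A'$, the term is $\pm\kappa_G$ with a fixed
sign. There are at least $(N-k)^2$ such terms. The others number at most $2kN$.
They are strings of length $k$, except for at most $k$ of them, which have
length $k-2$ or $k-4$. By induction,
\[
\|\kappa_G\|\le C_k\Big(\frac{\mu_k}N+\frac{\mu_{k-2}+\mu_{k-4}}{N^2}\Big)
\le C_k'\Big(\frac{\mu_k}N+N^{-3k/8}\Big).
\]
Combining all cases gives $\mu_k\le C_k''(\mu_k/N+N^{-3k/8})$. For large $N$
this proves Theorem \ref{th:string}. \qed

\subsection{Proof of Corollary \ref{cor:short}}
The sum of $\delta_G$ over $W^k$ is the contraction along $G$ of $k$ copies of
the indicator tensor of $W$. By repeated use of Cauchy--Schwarz, it is at most
the product of their Hilbert--Schmidt norms, which is $S^{k/2}$. By
\eqref{eq:graphs}, at most $C_kS^{k/2}$ sets $A\subset W$ of size $k$ have
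$x_A\ne0$, and there are none for $0<k<4$. Theorem \ref{th:string} gives
$\sum_{|A|=k}x_A^2\le C_k\eta^{k/4}$, and \eqref{eq:short} follows.

The left side of \eqref{eq:gram} is at most
$\sum_{A\ne B}x_{A\triangle B}\|s_A\|\|s_B\|$. Fix $I=A\cap B$. Each value of
$A\triangle B$ then arises from at most $4^K$ pairs. By Cauchy--Schwarz and
\eqref{eq:short} with $2K$ in place of $K$, these pairs contribute at most
$C_K\sqrt\eta\sum_{A\supset I}\|s_A\|^2$. Summing over $I$ costs a factor $2^K$.
\qed

\section{Reduction to short strings}\label{app:red}
\subsection{Notation}
For $\bj=(j_1,j_2,j_3)$, let $\Hc_\bj\subset\Hc$ be the sum of the irreducible
tensor representations whose three Young diagrams have $j_1,j_2,j_3$ boxes. Its
\emph{level} is $|\bj|=j_1+j_2+j_3$. Thus $\Hc_0=\Cc$. We only use levels that
stay bounded as $N\to\infty$.

\begin{itemize}
\item An operator, or a block matrix of operators, is $O(t)$ if it changes the
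level by a bounded amount and has norm at most $C_jt$ on vectors of level at
most $j$, for each fixed $j$ and large $N$. This notion is compatible with
products, adjoints and tensoring with an identity. In particular, the reference
system plays no role in the estimates.
\item $\Jc_i$ counts the boxes of color $i$, and $\Jc=\sum_i\Jc_i$. The Casimir
$C_2^i=-\sum_{a<a'}(Q^i_{aa'})^2$ has eigenvalue
$\sum_r\lambda_r(\lambda_r+N-2r)$ on the diagram $\lambda$. So
$C_2^i=N\Jc_i+O(1)$.
\item A fermion adds or removes one box of each color. Accordingly
$\psi_w=\sum_\nu\psi_w^\nu$ with $\nu\in\{+,-\}^3$. Put $c_w=\psi_w^{---}$,
so that $c_w^\dagger=\psi_w^{+++}$. The other six components are called
\emph{mixed}.
\item $W$ is $L$-spread, with $1\le L\le N/2$, and $\beta=\sqrt{L/N}$. A label
is \emph{used} if it occurs in $W$ in the given color, and \emph{fresh}
otherwise. We write $c$ for the column $(c_w)_{w\in W}$.
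\item $Q$ is the column of generators $Q_\alpha=Q^i_{a'a}$, where
$\alpha=(i,a',a)$ with $a$ used and $a'$ fresh. The matrix $\chi$ has entries
$\chi_{\alpha w}=[Q_\alpha,\psi_w]$, $w\in W$. Such an entry vanishes unless
$w$ has the label $a$ in color $i$. In that case it is the fermion obtained by
replacing $a$ with $a'$, which lies outside $W$.
\end{itemize}

\subsection{Idea of the proof}
On bounded levels, the $c_w$ behave like free annihilation operators. From the
Gauss law we build an operator $H\approx\Jc-3c^\dagger c$, which counts the
charge that is not carried by erased fermions. Tested against vectors of
bounded level, $H$ annihilates every corrupted code state to any prescribed
order in $1/N$, however many errors that state contains. On the other hand, the
approximate zero modes of $H$ at bounded level are short strings acting on
singlets. This reduces the hypothesis of Lemma \ref{lem:one} to Corollary
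\ref{cor:short}.

\subsection{Selection rules}
We need a form of the Wigner--Eckart theorem. Embed each $\Hc_\bj$
isometrically and equivariantly into
$\mathcal K\otimes(\mathbb C^N)^{\otimes|\bj|}$, with $\mathcal K$ a trivial
representation and with image consisting of traceless tensors.

Let $O$ be a covariant family of operators with a bounded number of vector
indices. Its component from $\Hc_\bj$ to $\Hc_{\bj'}$ is an invariant tensor,
carrying incoming indices, outgoing indices and the indices of $O$. It
therefore equals a sum $\sum_\pi r_\pi\otimes\delta_\pi$ over a bounded number
of pairings $\pi$. Pairings that join two incoming or two outgoing indices have
zero matrix elements between traceless tensors, and we omit them. An index of
$O$ is \emph{created} by $\pi$ if it is paired with an outgoing index, and
\emph{absorbed} if it is paired with an incoming one.

\begin{lemma}\label{lem:WE}
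Let $I$ be a set of indices created by $\pi$, and $J$ a set of indices absorbed
by $\pi$. Suppose that, for all values of the remaining indices of $O$, the
block matrix with row indices $I$ and column indices $J$ has norm at most $t$
on $\Hc_\bj$. Then $\|r_\pi\|\le CtN^{-(|I|+|J|)/2}$.
\end{lemma}
\begin{proof}
The coefficient $r_\pi$ is the entry of the invariant tensor at any labeling
that gives different labels to different pairs. Let each pair meeting $I\cup J$
run over its own block of $n\ge N/C$ labels. Give the other pairs fixed
distinct labels outside these blocks. The entries add up to
$n^{|I|+|J|}r_\pi$. This sum is also the block matrix composed with two maps of
norms at most $n^{|I|/2}$ and $n^{|J|/2}$.
\end{proof}

\begin{lemma}\label{lem:fock}
The following estimates hold.
\begin{itemize}
\item[(a)] $c=O(1)$, and this remains true if $w$ runs over all of $[N]^3$.
\item[(b)] $\chi^\dagger Q/(3N)=c+O(\beta)$.
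\item[(c)] $Y:=1-\chi^\dagger\chi/(3N)=O(\beta)$.
\item[(d)] $\{c_w,c_{w'}\}=0$. The block matrix
$\Gamma_{ww'}=\{c_w,c_{w'}^\dagger\}-\delta_{ww'}$, $w,w'\in W$, is $O(\beta)$.
\end{itemize}
\end{lemma}
\begin{proof}
Each $\delta_\pi$ is a matrix of zeros and ones. If it has at most $n_1$ ones
in each row and $n_2$ in each column, its norm is at most $\sqrt{n_1n_2}$.

(a) All three indices of $c_w$ are absorbed. So $\delta_\pi$ has norm at most
one, even on $[N]^3$. Lemma \ref{lem:WE} with $I=J=\emptyset$ gives
$r_\pi=O(1)$.

(b) First consider a mixed component. It has a created and an absorbed index.
Lemmas \ref{lem:norm} and \ref{lem:WE} with $|I|=|J|=1$ give
$r_\pi=O(N^{-1/2})$. At most $L$ elements of $W$ have a given absorbed label,
so $\|\delta_\pi\|\le\sqrt L$. Hence the column $(\psi^\nu_w)_{w\in W}$ is
$O(\beta)$.

Write $w=(a,x)$ with $x\in[N]^2$. The commutation relations give
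\[
\sum_{a'\ne a}\psi_{a'x}Q^1_{a'a}=\tfrac12\big((N-1)\psi_w-[C_2^1,\psi_w]\big).
\]
Insert $C_2^1=N\Jc_1+O(1)$. The right side becomes
$N\sum_{\nu:\,\nu_1=-}\psi_w^\nu$, plus a column that is $O(\sqrt S)$. Since
$S\le L^2$, it equals $Nc+O(N\beta)$.

It remains to remove the used labels $a'$ from the left side. Let
$X_a=\{x:(a,x)\in W\}$. The matrix $[\psi_{a'x}]$ with $x\in X_a$ and $a'$ used
has squared norm at most $8L$. On a vector $v$ of bounded level, the removed
terms therefore have total squared norm at most
$8L\sum_{a\ne a'}\|Q^1_{a'a}v\|^2\le CLN\|v\|^2$. Adding the three colors
proves (b).

(c) The contribution of the first color to $\chi^\dagger\chi$ is block diagonal
in $a$. For $x,y\in X_a$ its entries are
\[
N\delta_{xy}+\Omega_{xy}-\sum_{a'\text{ used}}\psi_{a'x}\psi_{a'y},
\qquad \Omega_{xy}=\frac12\sum_{a'=1}^N[\psi_{a'x},\psi_{a'y}] .
\]
The sum over used labels has block norm at most $8L$. The family $\Omega$ is
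covariant and antisymmetric in $x,y$. By Lemma \ref{lem:norm}, each of its
submatrices with at most $N$ rows and $N$ columns has norm $O(N)$.

Call an index \emph{loose} if it belongs to the row label and is created, or
belongs to the column label and is absorbed. A row or a column of $\delta_\pi$
determines the positions of its ones, except for the values of loose indices.
There are two cases.
\begin{itemize}
\item Both $x$ and $y$ have a loose index. Then $\|\delta_\pi\|\le L$ on $X_a$.
Lemma \ref{lem:WE}, with one loose index from each, gives $r_\pi=O(1)$.
\item Otherwise $\|\delta_\pi\|\le\sqrt L$. Lemma \ref{lem:WE}, with any one
created or absorbed index, gives $r_\pi=O(\sqrt N)$. If there is no such index,
then $r_\pi$ is an entry of $\Omega_{xx}=0$.
\end{itemize}
So $\Omega$ restricted to $X_a$ is $O(L+\sqrt{NL})=O(N\beta)$, which proves (c).

(d) The first identity is the component of
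$\{\psi_w,\psi_{w'}\}=2\delta_{ww'}$ that removes two boxes of each color.

By (a), $\Gamma$ is $O(1)$ even when $w,w'$ run over $[N]^3$. Indeed, each of
the two products in the anticommutator is a composition of the column $c$ and
the row $c^\dagger$, tensored with identities. If $\pi$ has $n\ge1$ loose
indices, Lemma \ref{lem:WE} gives $r_\pi=O(N^{-n/2})$. On $W$ each loose index
takes at most $L$ values, so $\|\delta_\pi\|\le L^{n/2}$. These pairings
contribute $O(\beta)$.

If $\pi$ has no loose index, then $\|\delta_\pi\|\le1$. It is then enough to
show that each single entry $\Gamma_{ww'}$, $w,w'\in[N]^3$, is $O(N^{-1/2})$.
Form $Q$ and $\chi$ for the $2$-spread set $\{w,w'\}$. The entries of $\chi$
anticommute with $\psi_{w'}$, so
$\{(\chi^\dagger Q)_w,\psi_{w'}\}=(\chi^\dagger\chi)_{ww'}$. Parts (b) and (c)
with $L=2$ give $\{c_w,\psi_{w'}\}=\delta_{ww'}+O(N^{-1/2})$. The component of
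this relation that preserves $\bj$ is the required estimate.
\end{proof}

\subsection{Approximate zero modes}
From now on $L=2N^{1-\gamma}$ and $S\le2N^{3/2-\gamma}$, so that
$\sqrt\eta=O(\beta)$. Fix an integer $n\ge12/\gamma$, so that
$\beta^n=O(N^{-6})$. Constants may depend on $\gamma$. Let $C_{\rm f}$ and
$C_{\rm u}$ be the sums of the Casimirs of the three rotation groups of the
fresh and of the used labels, respectively. Define
\begin{equation}
b=\frac1{3N}\sum_{t=0}^{n-1}Y^t\chi^\dagger Q,\qquad
H=\frac1N\big(C_{\rm f}+Q^\dagger Q-Q^\dagger\chi\,b\big).
\end{equation}
The operator $H$ is Hermitian. We have
$C_{\rm f}+Q^\dagger Q=\sum_iC_2^i-C_{\rm u}$. Also $C_{\rm u}=O(L)$, because
the Casimir of $SO(L)$ is at most $j^2L$ on tensors with $j$ indices. With
$\Nc=c^\dagger c$, Lemma \ref{lem:fock} gives
\begin{equation}\label{eq:H}
b=c+O(\beta),\qquad H=\Jc-3\Nc+O(\beta).
\end{equation}

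\begin{lemma}\label{lem:dec}
For every $j$ there are $K,C$ such that, for large $N$, every
$v\in\Hc\otimes R$ of level at most $j$ can be written as
\[
v=\sum_{A\subset W,\ |A|\le K}\psi_As_A+Hu+v',\qquad s_A\in\Cc\otimes R,
\]
where $u,v'$ have level at most $K$, $\|u\|\le C\|v\|$ and
$\|v'\|\le C\beta^n\|v\|$.
\end{lemma}
\begin{proof}
It suffices to prove this with $\sqrt\beta$ in place of $\beta^n$. Applying
that statement $2n$ times, each time to the previous remainder, gives the
lemma. Let $\|v\|=1$.

Lemma \ref{lem:fock}(d) gives
$c_w\Nc=\Nc c_w+c_w+\sum_{w'}\Gamma_{ww'}c_{w'}$. In column form this reads
$\Nc c=c(\Nc-1)+O(\beta)$. Define $F_0=1$ and
$F_{r+1}=\sum_wc_w^\dagger F_rc_w$. By induction,
\begin{equation}\label{eq:fall}
F_r=\Nc(\Nc-1)\cdots(\Nc-r+1)+O(\beta).
\end{equation}
The Hermitian operator $\Nc$ preserves $\Hc_\bj$, and $F_r$ vanishes there for
$r>\min_ij_i$. So the spectrum of $\Nc$ on $\Hc_\bj$ lies within $O(\beta)$ of
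$\{0,1,\dots,\min_ij_i\}$. The spectrum of $\Jc-3\Nc$ then lies within
$O(\beta)$ of $\{0,\dots,|\bj|\}$. A value near zero requires $\bj=(r,r,r)$
and $\Nc\approx r$.

Let $p(t)=\prod_{i=1}^j(1-t/i)$. Since $p(0)=1$, we have $v=p(H)v+Hu$, with $u$
of bounded level and norm. On $\Hc_{(r,r,r)}$, both $p(\Jc-3\Nc)$ and $F_r/r!$
are within $O(\beta)$ of the spectral projector for $\Nc\approx r$. On the other
sectors of level at most $j$, $p(\Jc-3\Nc)=O(\beta)$. By \eqref{eq:H},
\[
p(H)v=\sum_{3r\le j}F_rv_r/r!+O(\beta),
\]
where $v_r$ is the component of $v$ in $\Hc_{(r,r,r)}\otimes R$.

For $A=\{w_1<\dots<w_r\}$ put
$c_A^\dagger=c_{w_1}^\dagger\cdots c_{w_r}^\dagger$ and $s_A=c_Av_r$, which lies
in $\Cc\otimes R$. The $c_w$ anticommute, so
$F_rv_r/r!=\sum_{|A|=r}c_A^\dagger s_A$. This is the orthogonal projection of
$m_r=\sum_{|A|=r}\psi_As_A$ onto $\Hc_{(r,r,r)}\otimes R$. Using
\eqref{eq:gram} and $\sum\|s_A\|^2=\la v_r,F_rv_r\ra/r!$, we get
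\[
\|m_r-F_rv_r/r!\|^2=\|m_r\|^2-\|F_rv_r/r!\|^2
=\big\la v_r,\big(F_r/r!-(F_r/r!)^2\big)v_r\big\ra+O(\beta).
\]
The right side is $O(\beta)$, because $F_r/r!$ is within $O(\beta)$ of a
projector. Hence $v=\sum_rm_r+Hu+O(\sqrt\beta)$.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{th:tm}}
We may assume that $N$ is large. If $S$ is odd, add one fermion to $W$. The
factors $2$ in the previous subsection allow for this.

Take any family $s_A\in\Cc\otimes R$, $A\subset W$, \emph{with no restriction
on} $|A|$. Define a vector $y$ and a column $y'$ by
\[
y=\sum_A\psi_As_A,\qquad y'_w=\sum_{A\ni w}\psi_w\psi_As_A .
\]
We have $[Q_\alpha,\psi_A]=\sum_{w\in A}\chi_{\alpha w}\psi_w\psi_A$, and
rotations of the fresh labels commute with $\Ac$. The Gauss law for the $s_A$
therefore gives the exact identities $Qy=\chi y'$ and $C_{\rm f}\,y=0$.
Consequently
\begin{equation}\label{eq:exact}
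by=(1-Y^n)y',\qquad Hy=\frac1NQ^\dagger\chi Y^ny' .
\end{equation}
The vector $y'$ need not have bounded level. In a scalar product, however, we
can move $Y^n$ to the other side. For $u$ of bounded level, Lemma
\ref{lem:fock} gives
\begin{equation}\label{eq:null}
|\la Hu,y\ra|=\frac1N|\la Y^n\chi^\dagger Qu,y'\ra|\le C\beta^n\|u\|\,\|y'\| .
\end{equation}

Fix a unit vector $\Phi\in\Cc\otimes R$ and $w\in W$, and consider
\[
\Lambda=\sum_{A\not\ni w}\la\Phi,\psi_w\psi_As_A\ra=\la\Phi,\psi_wy-y'_w\ra .
\]
The first identity in \eqref{eq:exact} gives, in the same way,
$|\Lambda-\la v,y\ra|\le C\beta^n\|y'\|$ with $v=(\psi_w-b_w^\dagger)\Phi$.
This vector has bounded level and norm. Apply Lemma \ref{lem:dec} to it, and
call the first term of the decomposition $m$. By \eqref{eq:null}, for every
family $(s_A)$,
\begin{equation}\label{eq:rep}
|\Lambda-\la m,y\ra|\le C\beta^n\big(\|y\|+\|y'\|\big).
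\end{equation}
We use \eqref{eq:rep} twice.

First take the family that defines $m$, so that $y=m$. By \eqref{eq:gram},
$\sum\|s_A\|^2\le2\|m\|^2$ and $\|y'\|^2\le4K\|m\|^2$. By Cauchy--Schwarz,
\[
|\Lambda|\le\sqrt2\,e_w\|m\|,\qquad
e_w^2=\sum_{w\in A\subset W,\ |A|\le K+1}x_A^2 .
\]
So \eqref{eq:rep} gives $\|m\|\le\sqrt2\,e_w+C\beta^n$.

Next take any $X=\sum_A\psi_A\otimes X_A\in\Ac\otimes B(R)$ and put
$s_A=X_A\Phi$. Then $y=X\Phi$. The part of $X$ containing $\psi_w$ is half the
difference between $X$ and its image under the automorphism
$\psi_w\mapsto-\psi_w$. Its norm is at most $\|X\|$. The same holds for every
element of $W$, so $\|y'\|\le\sqrt S\,\|X\|$. Only odd $|A|$ contribute to
$\Lambda$ and to $\la\Phi,[\psi_w,X]\Phi\ra$. An odd string commutes with
$\psi_w$ if it contains $\psi_w$, and anticommutes with it otherwise. Hence
$\la\Phi,[\psi_w,X]\Phi\ra=2\Lambda$, and \eqref{eq:rep} gives
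\[
|\la\Phi,[\psi_w,X]\Phi\ra|\le2\sqrt2\,e_w\|X\Phi\|+C\beta^n\sqrt S\,\|X\| .
\]

By \eqref{eq:short}, $\sum_we_w^2\le(K+1)C_{K+1}\,\eta$, and $K$ depends only on
$\gamma$. Lemma \ref{lem:one} now yields
\[
\eps(W)\le C\eta+CS^{3/2}N^{-6}\le C_\gamma\,\frac{S^2}{N^3}.
\]
This proves Theorem \ref{th:tm}. \qed

\end{document}
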